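\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FA}{F_{\mathbf{A}}}
\newcommand{\mba}{\mathbf{a}}
\newcommand{\mbf}{\mathbf{f}}
\newcommand{\mbk}{\mathbf{k}}
\newcommand{\mbi}{\mathbf{i}}
\newcommand{\id}[1]{\mathfrak{#1}}
\newcommand{\cond}[1]{\mathfrak{f}_{#1}}
\newcommand{\SN}{\Sigma_{\mathfrak{N}}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\kro}[2]{\genfrac(){}{}{#1}{#2}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\norm}{\mathcal{N}}
\newcommand{\trace}{\mathcal{T}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\cl}{Cl}
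\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[A direct proof of the Sirolli--Tornar\'ia formula]
{A direct proof of the Sirolli--Tornar\'ia formula for Hilbert modular forms
of half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sirolli and Tornar\'ia attach to a Hilbert newform $g$ a family of ternary
theta series whose Fourier coefficients compute the central values of the
quadratic twists of $g$. We give a short proof of their theorem.

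Each coefficient in question is a single toric period, even when the
discriminant is not prime to the level or to the auxiliary parameter, and the
local factors in Waldspurger's formula for this period can be found by hand.
The Shimura correspondence and the formula of Baruch and Mao are not needed.
The proof also covers discriminants ramified at even primes that exactly divide
the level.
\end{abstract}

\maketitle

\section{Introduction}

Waldspurger \cite{W81} discovered that the central values of the quadratic
twists of a newform are, up to simple factors, squares of Fourier coefficients
of forms of half-integral weight. For classical newforms of odd square-free
level the factors were determined by Kohnen and Zagier \cite{KZ,Koh} for one
class of discriminants, and by Baruch and Mao \cite{BM} for the other classes.
Sirolli and Tornar\'ia \cite{ST} obtained such formulas over any totally real
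field and for almost any level, with forms given by explicit theta series.
Our purpose is to prove their theorem by a shorter route.

\medskip

Let $F$ be a totally real field of degree $d$, with set of real places $\mba$.
Let $g$ be a normalized cuspidal Hilbert newform over $F$ with weight
$\mathbf{2}+2\mbk$, level $\id N$ and trivial central character.
We assume throughout:
\begin{enumerate}[leftmargin=4em,topsep=\medskipamount]
\item[\textbf{H$\id N$.}] Either $d$ is even or $\id N$ is not a square.
\end{enumerate}
Put $\SN=\{v : v\mid\id N\}\cup\mba$. Let $n_v=\val_v(\id N)$ for finite $v$,
and let $\varepsilon_g(v)$ be the Atkin--Lehner eigenvalue of $g$ at
$v\mid\id N$. For $v\in\mba$ put $n_v=1$ and $\varepsilon_g(v)=(-1)^{k_v+1}$.

Fix $\gamma:\SN\to\{\pm1\}$. An element $D\in F^\times$ has \emph{type $\gamma$}
if at each $v\in\SN$
\[
 \kro Dv=\gamma(v),
 \qquad\text{or else}\qquad
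 \kro Dv=0,\quad v\parallel\id N\quad\text{and}\quad\gamma(v)=\varepsilon_g(v).
\]
We write $\omega(D,\id N)$ for the number of places where the second
alternative holds, and we put
$\varepsilon_{g,\gamma}=\prod_{v\in\SN}\varepsilon_g(v)\,\gamma(v)^{n_v}$.

\begin{mainthm}\label{thm:main}
Suppose that $\varepsilon_{g,\gamma}=1$. There is a nonzero skew-holomorphic
Hilbert cusp form $f_\gamma$ of weight $\mathbf{3/2+k}$, with effectively
computable Fourier coefficients, such that
\[
 L(1/2,g\otimes\chi^D)
 =2^{\omega(D,\id N)}\,c_{g,\gamma}\,\ip{g,g}\,
 \frac{\norm(\id a)}{\abs{D}^{\mathbf{k+1/2}}}\,
 \frac{\abs{\lambda(D,\id a;f_\gamma)}^2}{\ip{f_\gamma,f_\gamma}}
\]
for all fundamental discriminants $(D,\id a)$ with $D$ of type $\gamma$.
The constant $c_{g,\gamma}>0$ is given by \eqref{eqn:cgamma}.

The form has level $4\id N\id N'\id N''$. Here $\id N'$ is the product of the
$v\parallel\id N$ with $\gamma(v)\neq\varepsilon_g(v)$, and $\id N''$ is a
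divisor of $4\OO$ which is trivial if $\id N$ is odd.
\end{mainthm}

\begin{rmk}
This contains the main theorem of \cite{ST}, which has two more restrictions:
$\id N\neq\OO$ if $\mbk\neq\mathbf0$, and $v$ is odd in the second alternative
above. That the parity condition can be dropped was predicted in \cite{ST}.
\end{rmk}

The method originates with Gross \cite{G87}, who combined ternary theta series
according to a quaternionic eigenform and expressed the coefficients as sums
over special points. Weight functions were introduced by Mao,
Rodriguez-Villegas and Tornar\'ia \cite{MRVT}, and the resulting formula for
prime level over $\Q$ was proved by Mao \cite{Mao}. The theta series used below
are those of \cite{ST}.

The proof in \cite{ST} has two stages. The first rests on the explicit formulas
of Zhang \cite{Zh} and Xue \cite{Xue}, as adapted in \cite{ST1,ST2}. It reaches
the $D$ whose conductor is prime to $2\id N$ and to the conductor of an
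auxiliary parameter $l$. The second stage \cite[Sects.~7 and~8]{ST} compares
the other $D$ with these. It needs the Hecke linearity of the theta map, the
identification of the metaplectic representation generated by $f_\gamma$ and of
its local components, the main formula of \cite{BM}, and the local Whittaker
computations of \cite{BM} and \cite{HI}.

\medskip

Our proof has one stage, and uses none of the results just listed. We choose a
definite quaternion order $R$ of discriminant $\id N$ with Eichler invariants
$e_v=\pm1$, where $e_v=-1$ for $v\in\mba$, and an element $l\in F^\times$ such
that:
\begin{enumerate}[leftmargin=4em,topsep=\medskipamount]
\item[\textbf{H$l$.}] $\kro lv=\gamma(v)\,e_v$ for $v\in\SN$, and $\chi^l$ is
unramified at the even primes.
\end{enumerate}
Let $\varphi_g$ be the quaternionic form corresponding to $g$. Its twist by
$\chi^l$ transforms by a character $\delta$ under the group $\widetilde U$
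generated by the local units of $R$ and the Atkin--Lehner elements. Pairing
this twist with a weight function that also transforms by $\delta$ gives a
theta series $f^l$. Write
$L_{l,D}(s,g)=L(s,g\otimes\chi^l)\,L(s,g\otimes\chi^D)$.

\begin{mainthm}\label{thm:formula}
Let $(l,\id b)$ and $(D,\id a)$ be fundamental discriminants, where $l$
satisfies \textbf{H$l$} and $D$ has type $\gamma$. With $c_{\mbk,\id N}$ as in
\eqref{eqn:ckn},
\[
 L_{l,D}(1/2,g)
 =2^{\omega(D,\id N)}\,c_{\mbk,\id N}\,\ip{g,g}\,
 \frac{\norm(\id a/\id b)}{\abs{lD}^{\mathbf{k+1/2}}}\,
 \frac{\abs{\lambda(D,\id a;f^l)}^2}{\ip{\varphi_g,\varphi_g}}.
\]
\end{mainthm}

The main point is that, for \emph{every} $D$ of type $\gamma$, the adelic
vectors contributing to $\lambda(D,\id a;f^l)$ form one orbit under
$\widetilde U$ (Lemma~\ref{lem:orbit}). The coefficient is therefore one toric
period, to which Waldspurger's original period formula \cite{W85} applies. That
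formula has no coprimality hypothesis, but it leaves a local integral at each
place. These turn out to be elementary (Proposition~\ref{prop:local}), and
$2^{\omega(D,\id N)}$ appears as an index of stabilizers.

The two deep results that we quote are Theorems~\ref{thm:period}
and~\ref{thm:nonvanishing}, both due to Waldspurger. The first takes the place
of its explicit versions by Zhang and Xue, and the second is also used in
\cite{ST}. The other inputs are standard and are stated where they are needed.

Some of the steps have close precedents. The proof of Lemma~\ref{lem:level}
follows the ideas of \cite[Prop.~11.7]{Sh87} and \cite[Lem.~3.1]{ST2}.
The passage from coefficients to periods extends \cite{G87} and
\cite[Sect.~4]{ST2}; for $F=\Q$ and no weight functions see also \cite{SWY}.
Local toric integrals were evaluated by Waldspurger in the unramified case, and
by Cai, Shu and Tian \cite{CST} in much greater generality than ours. The same
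power of $2$ occurs in their formulas. We compute directly all the integrals
that we use.

\medskip

Sects.~\ref{sect:half} and~\ref{sect:quat} fix the definitions. We construct
$f^l$ in Sect.~\ref{sect:theta} and prove that it is a cusp form in
Sect.~\ref{sect:modularity}. Sect.~\ref{sect:periods} turns its coefficients
into periods, and Sect.~\ref{sect:formula} completes the proof of both
theorems.

\subsection{Notation summary}

The ring of integers, different, discriminant and class number of $F$ are
$\OO$, $\id d$, $d_F$ and $h_F$. A hat denotes finite adelic points, and
$x_\mbf$, $x_\mba$ are the finite and infinite parts of an adelic point $x$.
A finite place $v$ has uniformizer $\varpi_v$ and residue field of order $q_v$;
we drop the index when $v$ is fixed. Norms and traces, reduced in the
quaternionic case, are written $\norm$ and $\trace$. The number of primes
dividing $\id N$ is $\omega(\id N)$. The $L$-series of $g$ and of its twists
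have center $1/2$, and global $L$-series have no gamma factors.

The conductor of an idele class character $\chi$ is $\cond\chi$, and
$\chi_{\id c}=\prod_{v\mid\id c}\chi_v$. For $\xi\in F^\times$ let $\chi^\xi$ be
the character of $F(\sqrt\xi)/F$ and $\cond\xi$ its conductor. The symbol
$\kro\xi v$ is $1$, $-1$ or $0$ according as the prime $v$ is split, inert or
ramified in $F[X]/(X^2-\xi)$. For $v\in\mba$ it is the sign of $\xi_v$. The pair
$(\xi,\id a)$ is a \emph{fundamental discriminant} if $\xi\id a^2=\cond\xi$;
for each $\xi$ there is exactly one such fractional ideal $\id a$.

We use multi-index notation, such as
$\abs\xi^{\mbk}=\prod_{v\in\mba}\abs{\xi_v}^{k_v}$. For $\xi\in F_\mba$ and $z$
in the product $\HH^\mba$ of upper half-planes we put
\[
 \exp_F(\xi,z)=\prod_{\xi_v>0}e^{2\pi i\xi_vz_v}
 \prod_{\xi_v<0}e^{2\pi i\xi_v\overline{z_v}}.
\]

\section{Forms of half-integral weight}\label{sect:half}

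We use the conventions of \cite{Sh87} and \cite[Sect.~2]{ST}.
Let $\psi$ be the character of $\FA/F$ with $\psi_v(x)=e^{\pi ix}$ for
$v\in\mba$, and let $\id e=2\id d^{-1}$. For finite $v$, the largest ideal on
which $\psi_v$ is trivial is $\id e_v$. For an ideal $\id c\subseteq4\OO$ put
\[
 \widehat\Gamma_{\id c}=\bigl\{\smat{a&b\\c&a'}\in\SL_2(\widehat F):
 a,a'\in\widehat\OO,\ b\in\id e\widehat\OO,\
 c\in\id c\id e^{-1}\widehat\OO\bigr\},
 \qquad \Gamma_{\id c}=\SL_2(F)\cap\widehat\Gamma_{\id c}.
\]
The upper left entry of a matrix $\alpha$ is denoted by $a_\alpha$.

Let $\widetilde{\SL}_2(\FA)$ be Weil's metaplectic group, an extension of
$\SL_2(\FA)$ by the unit circle, and let $r_1$ be its representation on
$\mathcal S(\FA)$ attached to $\psi$ and the form $\xi^2$. It contains canonical
copies of $\SL_2(F)$ and of the matrices $n(s)=\smat{1&s\\0&1}$ and
$m(t)=\smat{t&0\\0&t^{-1}}$, with
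$r_1(n(s)m(t))\Phi(\xi)=\abs t^{1/2}\psi(s\xi^2)\Phi(t\xi)$.
We lift $\widehat\Gamma_{4\OO}$ so that it fixes the characteristic function
$1_{\widehat\OO}$.

Let $\mathcal G_{\id c}$ be the preimage of
$\SL_2(F_\mba)\widehat\Gamma_{\id c}$. The automorphy factor $h(\alpha,z)$ of
weight $\mathbf{1/2}$ is determined for $\alpha\in\mathcal G_{\id c}$ by
\[
 r_1(\alpha)\Phi^1_z=h(\alpha,z)^{-1}\Phi^1_{\alpha z},
 \qquad
 \Phi^1_z(\xi)=1_{\widehat\OO}(\xi_\mbf)\exp_F(\xi_\mba^2,z/2).
\]
On $\Gamma_{\id c}$ it is thus the automorphy factor of
$\sum_{\xi\in\OO}\exp_F(\xi^2,z/2)$. If $j_v=j(\alpha_v,z_v)$ is the usual
factor of weight $1$, then $\abs h^2=\prod_v\abs{j_v}$.
For $\rho\in\{\pm1\}^\mba$ put
\[
 K_\rho(\alpha,z)=h(\alpha,z)\prod_{\rho_v=1}j_v^{\,k_v+1}
 \prod_{\rho_v=-1}j_v^{-1}\abs{j_v}\,\overline{j_v}^{\,k_v+1}.
\]

A \emph{skew-holomorphic form} of weight $\mathbf{3/2+k}$, signature $\rho$,
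level $\id c$ and character $\chi$, where $\cond\chi\mid\id c$, is a function $f$
on $\HH^\mba$ with
\[
 f(\beta z)=\chi_{\id c}(a_\beta)K_\rho(\beta,z)f(z)
 \qquad(\beta\in\Gamma_{\id c}),
\]
holomorphic in $z_v$ if $\rho_v=1$, antiholomorphic in $z_v$ if $\rho_v=-1$, and
regular at the cusps. Its adelic lift is
\[
 f_{\mathbf A}(\beta\alpha)
 =\chi_{\id c}(a_\alpha)^{-1}K_\rho(\alpha,\mbi)^{-1}f(\alpha\mbi)
 \qquad(\beta\in\SL_2(F),\ \alpha\in\mathcal G_{\id c}),
\]
and $f$ is a cusp form if the constant term of $f_{\mathbf A}$ vanishes
identically. If $t\in\widehat F^\times$ generates the fractional ideal $\id a$,
the Fourier coefficients at $\id a$ are defined by%
\footnote{The exponent of $\norm(\id a)$ is printed as $-1/2$ in
\cite[Sect.~2]{ST}. The value $1/2$ is the one used in Sects.~5 and~8 of that
paper.}
\begin{equation}\label{eqn:fourier}
 \chi(t)\,\norm(\id a)^{1/2}f_{\mathbf A}(n(s)m(t))
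 =\sum_{\xi\in F}\lambda(\xi,\id a;f)\exp_F(\xi,(s+\mbi)/2)
 \qquad(s\in F_\mba).
\end{equation}

\section{Quaternion orders and modular forms}\label{sect:quat}

\subsection{The order}

Put $e_v=-1$ at all places $v\nmid\id N$, finite or real. Choose signs $e_v$ for
$v\mid\id N$ so that $\prod_ve_v^{n_v}=1$, which is possible by
\textbf{H$\id N$}. Let $B$ be the quaternion algebra ramified at the places with
$e_v^{n_v}=-1$. It is totally definite.

For finite $v$ let $E_v$ be $F_v\times F_v$ if $e_v=1$, and the unramified
quadratic field extension of $F_v$ if $e_v=-1$. There is an order $R\subseteq B$
whose completions have the form
\[
 R_v=\OO_{E_v}\oplus\OO_{E_v}J_v,\qquad J_v^2=\varpi_v^{n_v},\qquad
 J_v\beta=\overline\beta J_v\quad(\beta\in E_v).
\]
If $v\nmid\id N$ then $R_v\simeq M_2(\OO_v)$. If $e_v=1$ we take $E_v$ to be the
diagonal matrices and $J_v=\smat{0&1\\\varpi^{n_v}&0}$, so that $R_v$ is the
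standard Eichler order.

Let $G$ be the algebraic group $B^\times/F^\times$. It acts by
$x\cdot y=xyx^{-1}$ on the space $W$ of elements of trace zero, preserving the
totally negative definite form $y\mapsto y^2$. Let $U_v$ be the image of
$R_v^\times$ in $G_v$ and let $\widetilde U_v=U_v\cup J_vU_v$. The products
$U\subseteq\widetilde U$ of these groups satisfy
$[\widetilde U:U]=2^{\omega(\id N)}$. The lattice
$L_v=\{x-\overline x:x\in R_v\}$ is stable under $\widetilde U_v$. If $I_v$ is
the difference between a generator of $\OO_{E_v}$ and its conjugate, then
$I_v^2\in\OO_v^\times$ and
\begin{equation}\label{eqn:lattice}
 L_v=\OO_vI\oplus2\OO_{E_v}J,\qquad
 (aI+2\beta J)^2=a^2I^2+4\varpi^{n_v}\norm\beta .
\end{equation}

Let $\cl(R)=B^\times\backslash\widehat B^\times/\widehat R^\times$ and
$t_x=[B^\times\cap x\widehat R^\times x^{-1}:\OO^\times]$. Normalize the Haar
measure of $\widehat G$ by $\vol(U)=1$. For a function $\Psi$ on
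$G(F)\backslash\widehat G/U$ we have
\begin{equation}\label{eqn:sumint}
 \sum_{x\in\cl(R)}\frac{\Psi(x)}{t_x}
 =h_F\int_{G(F)\backslash\widehat G}\Psi(x)\,dx ,
\end{equation}
because the sum is the integral over
$B^\times\backslash\widehat B^\times/\widehat\OO^\times$, which is a covering of
$G(F)\backslash\widehat G$ of degree $h_F$. The mass formula
\cite[Main Thm.~26.1.5]{Voi} gives
\begin{equation}\label{eqn:mass}
 m(R):=\sum_{x\in\cl(R)}\frac1{t_x}
 =\frac{2h_F\,d_F^{3/2}\zeta_F(2)}{(2\pi)^{2d}}\,
 \norm(\id N)\prod_{v\mid\id N}(1+e_v/q_v).
\end{equation}

\subsection{The eigenform}

Let $V_\mbk$ be the space of polynomials on $W_\mba$ that are harmonic and
homogeneous of degree $k_v$ in each $y_v$. For $P\in V_\mbk$ let $\|P\|^2$ be the
mean of $\abs P^2$ on the product of the spheres $y_v^2=-1$.
A \emph{quaternionic modular form} is a function $\varphi$ on
$\widehat G\times W_\mba$ such that $\varphi(x,\cdot)\in V_\mbk$ and
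\[
 \varphi(bxu,b\cdot y)=\varphi(x,y)\qquad(b\in G(F),\ u\in U).
\]
We put $\ip{\varphi,\varphi}=\sum_{x\in\cl(R)}\|\varphi(x,\cdot)\|^2/t_x$.
For each $y\in W_\mba$ the function $x\mapsto\varphi(x_\mbf,x_\mba\cdot y)$ is an
automorphic form on $G(\FA)$.

Let $\Pi$ be the representation of $\PGL_2(\FA)$ generated by $g$. If $B$ is
ramified at a prime $v$ then $n_v$ is odd, so $\Pi_v$ is not a principal series.
Hence $\Pi$ has a Jacquet--Langlands transfer $\Pi_B$ to $G$, and its infinite
component is $V_\mbk$. By \cite[Prop.~8.6]{G88}, the $U_v$-fixed vectors of
$\Pi_{B,v}$ form a line for each finite $v$. So there is a nonzero quaternionic
form $\varphi_g$, unique up to scalars, whose associated automorphic forms lie
in $\Pi_B$. These automorphic forms are pure tensors.

\section{Weight functions and the theta series}\label{sect:theta}

Fix a fundamental discriminant $(l,\id b)$ satisfying \textbf{H$l$}. Then
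$\cond l$ is square-free and prime to $2\id N$. Put
\[
 \varphi^l(x,y)=\chi^l(\norm x)\,\varphi_g(x,y).
\]
This function is still invariant under $G(F)$, since norms from $B^\times$ are
totally positive. As $J_v$ normalizes $U_v$, there is a character
$\delta:\widetilde U\to\{\pm1\}$ with
\begin{equation}\label{eqn:delta}
 \varphi^l(xu,y)=\delta(u)\,\varphi^l(x,y)\qquad(u\in\widetilde U),
\end{equation}
and $\delta=\chi^l\circ\norm$ on $U$. We define
\[
 S=\{v\mid\id N:\delta(J_v)=-1\}.
\]

\begin{lemma}\label{lem:S}
A prime $v\parallel\id N$ lies in $S$ if and only if
$\gamma(v)\neq\varepsilon_g(v)$.
\end{lemma}

\begin{proof}
If $e_v=1$ then $J_v$ is the Atkin--Lehner element, and it acts on $\varphi_g$ by
$\varepsilon_g(v)$. Let $e_v=-1$. The representation $\Pi_v$ is the twist of the
Steinberg representation by the unramified character $\mu$ with
$\mu(\varpi)=-\varepsilon_g(v)$. Hence $\Pi_{B,v}=\mu\circ\norm$, and $J_v$ acts
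by $-\varepsilon_g(v)$. In both cases
$\delta(J_v)=\kro lv e_v\,\varepsilon_g(v)=\gamma(v)\varepsilon_g(v)$.
\end{proof}

For $v\in S$ choose an odd character of $(\OO_v/2\varpi\OO_v)^\times$. Its
conductor is $2\varpi\OO_v$, since $-1\equiv1\pmod 2$. The product of these
characters is a character of the compact subgroup $\widehat\OO^\times$ of the
idele class group. We extend it to a unitary idele class character $\chi$.

\subsection{Local weight functions}

For each finite $v$ we define a function $w_v$ on $W_v$, supported in $L_v$.
If $v\nmid\cond l$ and $v\notin S$, it is the characteristic function of $L_v$.

\subsubsection*{Type I}
Let $v\mid\cond l$. Then $L_v$ consists of the matrices of trace zero in
$M_2(\OO_v)$, and $\delta(u)$ is the quadratic residue symbol of $\det u$ for
$u\in\GL_2(\OO_v)$. We set
\[
 w_v(y)=\delta(u)\quad\text{if }
 y\equiv u\cdot\smat{0&1\\0&0}\pmod{\varpi L_v}\text{ with }u\in\GL_2(\OO_v),
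\]
and $w_v(y)=0$ otherwise. This is well defined, since a matrix that commutes
with $\smat{0&1\\0&0}$ over the residue field has square determinant. The
support is the set of $y\in L_v\smallsetminus\varpi L_v$ with $\varpi\mid y^2$.

\subsubsection*{Type II}
Let $v\in S$. For $y=aI+2\beta J\in L_v$ we set $w_v(y)=\overline{\chi_v(a)}$ if
$a$ is a unit, and $w_v(y)=0$ otherwise.

\begin{prop}\label{prop:w}
For $u\in\widetilde U_v$ and $t\in\OO_v^\times$ we have
\[
 w_v(u\cdot y)=\delta(u)\,w_v(y),\qquad
 w_v(ty)=(\chi_v\chi^l_v)(t)^{-1}\,w_v(y).
\]
\end{prop}

\begin{proof}
If $v\nmid\cond l$ and $v\notin S$, both characters are trivial. In type I the
first identity holds by definition, and the second follows from
$t\smat{0&1\\0&0}=\smat{t&0\\0&1}\cdot\smat{0&1\\0&0}$.

In type II the second identity is clear. Conjugation by $J$ changes $a$ into
$-a$, and $\chi_v$ is odd, so the first identity holds for $u=J$. Now let
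$u\in R_v^\times$ and $y=x-\overline x=2x-\trace x$ with $x\in R_v$. The quotient
of $R_v$ by the two-sided ideal $JR_v=\varpi^{n_v}\OO_{E_v}\oplus\OO_{E_v}J$ is
commutative. Hence $u\cdot y-y=2(uxu^{-1}-x)\in2JR_v$, so $u$ preserves $a$
modulo $2\varpi$.
\end{proof}

\subsection{The theta series}

For a fractional ideal $\id m$ generated by $\xi\in\widehat F^\times$ put
\[
 w(y;\id m)=(\chi\chi^l)(\xi)\prod_vw_v(\xi_vy_v)\qquad(y\in\widehat W).
\]
By Proposition~\ref{prop:w} this does not depend on $\xi$, and the following
series does not depend on the representatives $x$:
\begin{equation}\label{eqn:theta}
 f^l(z)=\sum_{x\in\cl(R)}\frac1{t_x}\sum_{y\in W}
 w(x^{-1}\cdot y;\id b)\,\varphi^l(x,y)\,\exp_F(y^2/l,z/2).
\end{equation}

\begin{rmk}
In \cite{ST} type II is used at the primes with
$\gamma(v)^{n_v}\neq\varepsilon_g(v)$. By a theorem of Roberts quoted in
\cite[Sect.~6]{ST} these are the primes of $S$, so $f^l$ is the form
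$\vartheta^{l,\chi}(\varphi_g)$ of that paper. Having defined $S$ through
$\delta$, we need only the easy case in Lemma~\ref{lem:S}.
\end{rmk}

\section{Modularity}\label{sect:modularity}

Let $\rho$ be the restriction of $\gamma$ to $\mba$, and let
$\id c=4\lcm(\id N,\cond\chi^2)$.

\begin{prop}\label{prop:modularity}
The series $f^l$ is a skew-holomorphic cusp form of weight $\mathbf{3/2+k}$,
signature $\rho$, level $\id c$ and character $\chi$. For all $D\in F$ and all
fractional ideals $\id a$,
\begin{equation}\label{eqn:coeff}
 \lambda(D,\id a;f^l)=\frac1{\norm(\id a)}\sum_{x\in\cl(R)}\frac1{t_x}
 \sum_{y\in W,\ y^2=lD}w(x^{-1}\cdot y;\id a\id b)\,\varphi^l(x,y).
\end{equation}
\end{prop}

The form $Q(y)=y^2/l$ has sign $\rho_v$ at $v\in\mba$. Let $r$ be the Weil
representation of $\widetilde{\SL}_2(\FA)$ on $\mathcal S(W_{\mathbf A})$
attached to $\psi$ and $Q$. Thus $r\otimes\overline{r_1}$ is the Weil
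representation of $\SL_2(\FA)$ for the quaternary form $Q(y)-\xi^2$, whose
discriminant is $l$. We use the following standard facts
(see \cite{Weil} and \cite[Sect.~11]{Sh87}).
\begin{enumerate}[label=(W\arabic*),leftmargin=3.5em]
\item $r$ commutes with $G(\FA)$, and $\Phi\mapsto\sum_{y\in W}\Phi(y)$ is
invariant under $\SL_2(F)$.
\item $r(n(s)m(t))\Phi(y)=\chi^l(t)\abs t^{3/2}\psi(sQ(y))\,\Phi(ty)$.
\item A lift of $\smat{0&1\\-1&0}\in\SL_2(F_v)$ acts as a multiple of the Fourier
transform at $v$ for the pairing $\psi_v(\ip{y,y'})$, where
$\ip{y,y'}=Q(y+y')-Q(y)-Q(y')$. The same holds for $r_1$.
\item Let $P\in V_\mbk$ and $P_z(y)=P(y)\exp_F(Q(y),z/2)$. If $\alpha$ lies over
$\SL_2(F_\mba)$, then $r(\alpha)P_z=K_\rho(\alpha,z)^{-1}P_{\alpha z}$.
\end{enumerate}
In terms of the quaternary form, (W4) says that $P$ times the Gaussian has
weight $k_v+1$ in signature $(3,1)$ and weight $-(k_v+2)$ in signature $(0,4)$.
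Indeed, the factor of $K_\rho\overline h$ at $v$ is $\abs{j_v}j_v^{\,k_v+1}$ in
the first case and $\overline{j_v}^{\,k_v+2}$ in the second.

\begin{lemma}\label{lem:level}
Each $\alpha\in\widehat\Gamma_{\id c}$ multiplies $w(\,\cdot\,;\id b)$ by
$\chi_{\id c}(a_\alpha)^{-1}$.
\end{lemma}

\begin{proof}
We work at one prime $v$. After scaling $y$ by a generator of $\id b_v$, we may
assume that the function is $w_v$ and that $l$ generates $\cond l\OO_v$. The local
group is generated by its diagonal, upper unipotent and lower unipotent
matrices. For the first two kinds the claim follows from (W2), because of
Proposition~\ref{prop:w} and because $Q$ is integral on the support of $w_v$.

Let $\epsilon$ generate $\id e_v$, and put
$\widehat w(y)=\int w_v(y')\,\psi_v(\epsilon\ip{y,y'})\,dy'$.
A lower unipotent matrix in the group is the image of the Weyl conjugate of
some $n(s)$ with $s\in\id c_v\id e_v^{-1}$. By (W2) and (W3), this conjugate
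fixes $w_v$ provided that
\begin{equation}\label{eqn:support}
 \widehat w(y)\neq0\quad\Longrightarrow\quad Q(y)\in\id c_v^{-1}.
\end{equation}
The same criterion for $r_1$ shows that it fixes $1_{\OO_v}$, whose transform is
supported on $\frac12\OO_v$. So this conjugate is the lift chosen in
Sect.~\ref{sect:half}, and it remains to prove \eqref{eqn:support}.

Let $v\nmid\cond l$. Then $w_v$ is periodic under
$\cond\chi\OO_vI\oplus2\OO_{E_v}J$. By \eqref{eqn:lattice}, an element
$aI+2\beta J$ of the support of $\widehat w$ has $a\in(2\cond\chi)^{-1}\OO_v$ and
$\beta\in(4\id N)^{-1}\OO_{E_v}$. The value of $Q$ there lies in
$(4\cond\chi^2)^{-1}\OO_v+(4\id N)^{-1}\OO_v=\id c_v^{-1}$.

Let $v\mid\cond l$. Then $w_v$ is periodic under $\varpi L_v$, whose dual lattice
is $L_v$, so $\widehat w$ is supported in $L_v$. Like $w_v$, it transforms by
$\delta$ under $U_v$. If $y\in L_v$ and $y^2$ is a unit, then $\OO_v[y]$ is
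unramified over $\OO_v$, so it has a unit $u$ whose norm is not a square. Since
$u\cdot y=y$ and $\delta(u)=-1$, we get $\widehat w(y)=0$. Hence $Q$ is integral
on the support of $\widehat w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:modularity}]
The series is holomorphic or antiholomorphic in $z_v$ according to the sign
$\rho_v$ of $Q$. We have $f^l(z)=\sum_{y\in W}\Phi_z(y)$, where
\[
 \Phi_z(y)=\sum_{x\in\cl(R)}\frac1{t_x}\,w(x^{-1}\cdot y_\mbf;\id b)\,
 \varphi^l(x,y_\mba)\exp_F(Q(y_\mba),z/2).
\]
By Lemma~\ref{lem:level}, (W1) and (W4),
\[
 r(\alpha)\Phi_z=\chi_{\id c}(a_\alpha)^{-1}K_\rho(\alpha,z)^{-1}\Phi_{\alpha z}
 \qquad(\alpha\in\mathcal G_{\id c}).
\]
Summing over $W$ gives the transformation law under $\Gamma_{\id c}$. It also
gives $f^l_{\mathbf A}(\alpha)=\sum_{y\in W}r(\alpha)\Phi_\mbi(y)$, first on
$\mathcal G_{\id c}$ and then everywhere by (W1). Now \eqref{eqn:coeff} follows
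from \eqref{eqn:fourier} and (W2).

Since $Q$ is anisotropic, the constant term of $f^l_{\mathbf A}$ at $\alpha$ is
$r(\alpha)\Phi_\mbi(0)$. The functional $\Phi\mapsto r(\alpha)\Phi(0)$ is
invariant under $G(\FA)$. If $\mbk\neq\mathbf0$ it kills $\Phi_\mbi$, because
$V_\mbk$ has no nonzero $G_\mba$-invariant functional. If $\mbk=\mathbf0$ its
value is a multiple of $\sum_x\varphi^l(x)/t_x$, which vanishes because
$\Pi_B\otimes\chi^l$ is orthogonal to the constants.
\end{proof}

\section{Fourier coefficients and toric periods}\label{sect:periods}

Fix a fundamental discriminant $(D,\id a)$ with $D$ of type $\gamma$.
By \textbf{H$l$} the field $K=F(\sqrt{lD})$ is totally imaginary. Let
$\xi\in\widehat F^\times$ generate $\id a\id b$ and put $\Delta_v=lD\xi_v^2$,
which generates $\cond l\cond D\OO_v$. Each prime $v$ falls into one of four
cases.
\begin{enumerate}[label=(\alph*)]
\item $v\nmid\cond l\cond D$. Then $K_v$ is split or inert, and $K_v\simeq E_v$
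if $v\mid\id N$.
\item $v\nmid\id N$, and $v$ divides exactly one of $\cond l$ and $\cond D$. Then
$K_v$ is ramified.
\item $v$ divides both $\cond l$ and $\cond D$. Then $v\nmid2\id N$, and $K_v$ is
split or inert.
\item $v$ divides both $\id N$ and $\cond D$. Then $K_v$ is ramified, $n_v=1$, and
$v\notin S$ by Lemma~\ref{lem:S}.
\end{enumerate}
Let $A_v=\OO_v+\varpi\OO_{K_v}$ in case (c), and $A_v=\OO_{K_v}$ in the other
cases. This order has discriminant $\Delta_v\OO_v$, so we can write
$A_v=\OO_v[\theta]$ with $(\theta-\overline\theta)^2=\Delta_v$. When $K_v$ is
ramified we take $\theta$ to be a uniformizer. Put
\[
 Y_v=\{y\in W_v: y^2=\Delta_v,\ w_v(y)\neq0\}.
\]

\begin{lemma}\label{lem:orbit}
The set $Y_v$ is nonempty, and $\widetilde U_v$ acts transitively on it.
Let $y\in Y_v$ and identify $K_v$ with $F_v[y]$. The stabilizer $H_v$ of $y$ in
$\widetilde U_v$ is $A_v^\times/\OO_v^\times$ in cases \textup{(a)},
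\textup{(b)} and \textup{(c)}, and it is $K_v^\times/F_v^\times$ in case
\textup{(d)}.
\end{lemma}

\begin{proof}
The set $Y_v$ is stable under $\widetilde U_v$ by Proposition~\ref{prop:w}.
Let $y\in L_v$ with $y^2=\Delta_v$. Then $x=(\trace\theta+y)/2$ has the same
characteristic polynomial as $\theta$. It lies in $R_v$, being integral and
congruent modulo $F_v$ to an element of $R_v$. Conversely, every $x\in R_v$ with
that polynomial arises from $y=x-\overline x$. Moreover
$F_v[y]\cap R_v=\OO_v[x]$ if and only if $y\notin\varpi L_v$. This condition is
automatic when $A_v$ is maximal, and in case (c) it is equivalent to
$w_v(y)\neq0$. Hence for $y\in Y_v$ the stabilizer in $U_v$ is
$A_v^\times/\OO_v^\times$.

\emph{Suppose that $v\nmid\id N$.} Then $\widetilde U_v=U_v$, and $Y_v$
corresponds to the $x\in M_2(\OO_v)$ which have the given polynomial and are not
scalar modulo $\varpi$. Such a matrix has a cyclic vector. So these $x$ are
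exactly the $\GL_2(\OO_v)$-conjugates of the companion matrix.

\emph{Suppose that $v\mid\id N$, in case \textup{(a)}.} Then $\Delta_v=a_0^2I^2$
for a unit $a_0$, and $y_0=a_0I$ lies in $Y_v$. Let $y=aI+2\beta J\in Y_v$. By
\eqref{eqn:lattice} the two numbers $(a\pm a_0)/2$ have product in $\varpi\OO_v$.
Their difference is a unit, so one of them is a unit. Replacing $y$ by $J\cdot y$
if necessary, we may assume that it is $(a+a_0)/2$. Then $u=(y+y_0)/2$ lies in
$R_v^\times$, and $uy=y_0u$ because $y^2=y_0^2$. This proves transitivity.
The coset $JR_v^\times$ does not meet $E_v$, so the stabilizer of $y_0$ is
contained in $U_v$.

\emph{Suppose that we are in case \textup{(d)}.} Here $w_v$ is the
characteristic function of $L_v$. If $e_v=-1$, then $R_v$ is the maximal order of
a division algebra and $\widetilde U_v=G_v$. Every quadratic field embeds in
$B_v$, and the claim follows from the Skolem--Noether theorem.

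If $e_v=1$, then $R_v$ contains $\smat{0&1\\-\norm\theta&\trace\theta}$, so $Y_v$
is nonempty. Any $x\in R_v$ with the Eisenstein polynomial of $\theta$ reduces
modulo $\varpi$ to a nonzero multiple of $\smat{0&1\\0&0}$. Two such matrices are
conjugate under $\GL_2(\OO_v)$, as above. The conjugating matrix preserves the
common kernel of their reductions, so it lies in $R_v^\times$. Finally
$xJ^{-1}\in R_v^\times$, and $x$ is a uniformizer of $K_v$. Hence
$K_v^\times/F_v^\times\subseteq\widetilde U_v$.
\end{proof}

By the lemma $K$ embeds in $B$ locally everywhere, hence globally. Fix
$y_D\in W$ with $y_D^2=lD$, and let $T\subseteq G$ be its stabilizer, the torus
$K^\times/F^\times$. Each $\xi_vy_D$ is conjugate to an element of $Y_v$, and lies
in $Y_v$ for almost all $v$. So there is $x_0\in\widehat G$ with
$x_0^{-1}\cdot\xi y_D\in\prod_vY_v$. Conjugation by $x_0$ identifies
$\prod_vH_v$ with $H=\widehat T\cap x_0\widetilde Ux_0^{-1}$.

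\begin{prop}\label{prop:period}
For any Haar measure on $\widehat T$,
\[
 \norm(\id a)\abs{\lambda(D,\id a;f^l)}
 =\frac{2^{\omega(\id N)}h_F}{\vol(H)}\,
 \biggl|\int_{T(F)\backslash\widehat T}\varphi^l(tx_0,y_D)\,dt\biggr|.
\]
\end{prop}

\begin{proof}
The $y\in W$ with $y^2=lD$ form one orbit under $G(F)$. Therefore
\eqref{eqn:coeff} and \eqref{eqn:sumint} give
\[
 \norm(\id a)\,\lambda(D,\id a;f^l)
 =h_F\int_{T(F)\backslash\widehat G}
 w(x^{-1}\cdot y_D;\id a\id b)\,\varphi^l(x,y_D)\,dx .
\]
By Lemma~\ref{lem:orbit} the integrand is supported on
$\widehat Tx_0\widetilde U$. It is right invariant under $\widetilde U$, by
\eqref{eqn:delta} and Proposition~\ref{prop:w}. So the integral equals
\[
 \frac{\vol(\widetilde U)}{\vol(H)}\;w(x_0^{-1}\cdot y_D;\id a\id b)
 \int_{T(F)\backslash\widehat T}\varphi^l(tx_0,y_D)\,dt .
\]
Here $\vol(\widetilde U)=2^{\omega(\id N)}$, and the value of $w$ has modulus $1$.
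\end{proof}

\section{The main formula}\label{sect:formula}

Let $L(s,\Pi,\Ad)$ be the adjoint $L$-series of $g$, let $L^{\id N}(s,\Pi,\Ad)$
be the same series without its factors at $v\mid\id N$, and put
\[
 L^*=L^{\id N}(1,\Pi,\Ad)\prod_{v\parallel\id N}(1-q_v^{-2})^{-1}.
\]
By the Rankin--Selberg method \cite[Prop.~4.13]{Sh78}, the Petersson norm of $g$
is $L^*$ times a positive constant depending only on $F$, $\mbk$ and $\id N$.
We scale the measure so that
\begin{equation}\label{eqn:petersson}
 \ip{g,g}=2\,d_F\,\norm(\id N)\,L^*
 \prod_{v\in\mba}\frac{(2k_v+1)!}{\pi\,(4\pi)^{2k_v+2}} .
\end{equation}
For $F=\Q$ this is $\int_{\Gamma_0(N)\backslash\HH}\abs g^2y^{2k}\,dx\,dy$.
The constant in Theorem~\ref{thm:formula} is
\begin{equation}\label{eqn:ckn}
 c_{\mbk,\id N}=\frac1{4^{\omega(\id N)}h_F}
 \prod_{v\in\mba}\frac{(4\pi)^{2k_v+2}}{2\,(2k_v+1)!}.
\end{equation}

\begin{rmk}
This constant depends on the normalizations of the $L$-series and of the inner
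products, which are not spelled out in \cite{ST}. With $C(\id N)$, $s_k$ and
$c(\mbk)$ as in \cite[Sect.~6]{ST}, multiply each central value by its gamma
factor $\prod_v2(2\pi)^{-k_v-1}k_v!$, multiply $\ip{g,g}$ by
$4^dd_F^{-1/2}/C(\id N)$, and multiply $\ip{\varphi_g,\varphi_g}$ by
$\prod_v(2k_v+1)/s_{k_v}$. Then \eqref{eqn:ckn} becomes the expression
$d_F^{1/2}c(\mbk)C(\id N)/(4^{\omega(\id N)}h_F)$ printed there.
\end{rmk}

\subsection{Waldspurger's period formula}

We keep the notation of Sect.~\ref{sect:periods} and write $\eta=\chi^{lD}$.
Normalize the measure on $T_v$ by $\vol(T_v)=2$ for $v\in\mba$, and by
$\vol(\OO_{K_v}^\times/\OO_v^\times)=\abs{\id d\,\cond{lD}}_v^{1/2}$ for finite
$v$. Denote completed $L$-functions by $\Lambda$. Then $T(F)\backslash T(\FA)$
has volume $2\Lambda(1,\eta)$. Let $\|\phi\|$ be the $L^2$ norm on
$G(F)\backslash G(\FA)$ for the measure of total volume $2$.

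\begin{thm}[{\cite[Prop.~7]{W85}; see also \cite[Sect.~2]{CST}}]
\label{thm:period}
Let $\Pi'$ be a cuspidal representation of $\PGL_2(\FA)$ with a
Jacquet--Langlands transfer to $G$, and let $\phi=\otimes_v\phi_v$ be a nonzero
vector in that transfer. Then
\[
 \frac1{\|\phi\|^2}\biggl|\int_{T(F)\backslash T(\FA)}\phi(t)\,dt\biggr|^2
 =\frac{\Lambda_F(2)\,\Lambda(1/2,\Pi')\,\Lambda(1/2,\Pi'\otimes\eta)}
 {2\,\Lambda(1,\Pi',\Ad)}\prod_v\alpha_v,
\]
where $\Lambda_F$ is the completed zeta function of $F$ and
\[
 \alpha_v=\frac{L(1,\eta_v)\,L(1,\Pi'_v,\Ad)}
 {\zeta_v(2)\,L(1/2,\Pi'_v)\,L(1/2,\Pi'_v\otimes\eta_v)}
 \int_{T_v}\frac{\ip{t\phi_v,\phi_v}}{\ip{\phi_v,\phi_v}}\,dt .
\]
The local integrals converge absolutely, and $\alpha_v=1$ for almost all $v$.
\end{thm}

We apply this to $\Pi'=\Pi\otimes\chi^l$, which has the same adjoint
$L$-function as $\Pi$, and to
\[
 \phi(x)=\varphi^l(x_\mbf x_0,\,x_\mba\cdot y_D).
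\]

\subsection{The local factors}

Let $v$ be finite. Let $\mu_\pm$ be the unramified character of $F_v^\times$ with
$\mu_\pm(\varpi)=\pm1$, and put
\[
 L_\pm=L(1/2,\Pi_v\otimes\mu_\pm),\qquad
 \nu_v=\abs{\id d\,\cond l\cond D}_v^{1/2}.
\]
The usual formulas for the local factors give
\begin{equation}\label{eqn:LL}
 L_+L_-=\begin{cases}
 (1-q^{-1})\,L(1,\Pi_v,\Ad)&\text{if $n_v=0$,}\\
 (1-q^{-2})^{-1}&\text{if $n_v=1$,}\\
 1&\text{if $n_v\geq2$.}
 \end{cases}
\end{equation}

\begin{prop}\label{prop:local}
In cases \textup{(a)}, \textup{(b)} and \textup{(c)} we have
\[
 \frac{\alpha_v}{\vol(H_v)^2}
 =\frac{1+e_v/q}{\nu_v}\cdot\frac{L(1,\Pi_v,\Ad)}{L_+L_-},
\]
which equals $\nu_v^{-1}$ if $v\nmid\id N$. In case \textup{(d)} the same formula
holds with the right side divided by $2$.
\end{prop}

\begin{proof}
After conjugating by $x_0$, we may assume that $T_v$ is the stabilizer of some
$y\in Y_v$ and that $\phi_v$ is the $U_v$-fixed vector of $\Pi_{B,v}$, regarded as
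a vector of the twist. The group $\widetilde U_v$ acts on it by $\delta$, so by
Lemma~\ref{lem:orbit} the choice of $y$ does not matter. The character $\delta$ is
trivial on $H_v$, by Proposition~\ref{prop:w} and because $w_v(y)\neq0$. Hence
the integral in $\alpha_v$ equals $\vol(H_v)\,\sigma$, where
\[
 \sigma=\sum_{t\in T_v/H_v}\chi_v^l(\norm t)\,\Omega(t)
\]
and $\Omega$ is the matrix coefficient of the $U_v$-fixed unit vector of
$\Pi_{B,v}$. Put
\[
 \mathcal L=L(1/2,\Pi_v\otimes\chi_v^l)\,L(1/2,\Pi_v\otimes\chi_v^D),\qquad
 M=\frac{\nu_v}{\vol(H_v)}\cdot\frac{L(1,\eta_v)\,\sigma}{\mathcal L}.
\]
Since $\zeta_v(2)^{-1}=(1+e_v/q)(1-e_v/q)$, we have to show that $M$ equals
\[
 M_0=\frac1{(1-e_v/q)\,L_+L_-}
\]
in the first three cases, and $M_0/2$ in the last. In cases (a) and (b) we have
$\vol(H_v)=\nu_v$.

\smallskip
\emph{Case \textup{(a)}, $K_v$ inert.} Here $e_v=-1$ and $T_v=H_v$. So
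$\sigma=1$, $\mathcal L=L_+L_-$ and $L(1,\eta_v)=(1+q^{-1})^{-1}$, which gives
$M=M_0$.

\smallskip
\emph{Case \textup{(a)}, $K_v$ split.} We may take $T_v$ to be the diagonal torus
and $\phi_v$ to be the newvector of $\Pi'_v$. Use the Kirillov model for an
additive character of conductor $\OO_v$. There the inner product is that of
$L^2(F_v^\times)$, the torus acts by translations, and the newvector has a real
value $a_m$ on $\varpi^m\OO_v^\times$, where
$\sum_ma_mq^{-ms}=L(s+1/2,\Pi'_v)$. This series converges absolutely at $s=0$,
since $\Pi'_v$ is unitary and generic. Thus
\[
 \sigma=\frac{(\sum a_m)^2}{\sum a_m^2}=\frac{\mathcal L}{\sum a_m^2},
 \qquad M=\frac1{(1-q^{-1})\sum a_m^2}.
\]
Summing geometric series gives $\sum a_m^2=L_+L_-$ if $v\mid\id N$, where
$e_v=1$. It gives $\sum a_m^2=\frac{q+1}{q-1}L_+L_-$ if $v\nmid\id N$, where
$e_v=-1$. Either way $M=M_0$.

\smallskip
In the next two cases $\Pi_v$ is unramified. Let $o$ be the vertex fixed by $U_v$
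in the tree of $\PGL_2(F_v)$. Then $\Omega(t)=\Omega_m$ depends only on
$m=\dist(o,to)$. The Hecke eigenvalue is $(q+1)\Omega_1$, so
\[
 L_\pm^{-1}=(1+q^{-1})(1\mp\Omega_1),\qquad (q+1)\Omega_1^2=1+q\Omega_2 .
\]
Consequently
\begin{equation}\label{eqn:M0}
 M_0=(1+q^{-1})(1-\Omega_1^2)=1-\Omega_2 .
\end{equation}

\emph{Case \textup{(b)}.} One of $\chi^l_v$ and $\chi^D_v$ is ramified and the
other is $\mu_\pm$ for some sign. Hence $\mathcal L=L_\pm$ and $L(1,\eta_v)=1$.
The group $T_v/H_v$ has order $2$. It is generated by $\theta$, which moves $o$
to a neighbor. Since $\chi^l_v$ and $\chi^D_v$ agree on the uniformizer
$\norm\theta$, we get $\sigma=1\pm\Omega_1$. So $M=M_0$ by \eqref{eqn:M0}.

\smallskip
\emph{Case \textup{(c)}.} The index of $H_v$ in
$T_v^0=\OO_{K_v}^\times/\OO_v^\times$ is $q/L(1,\eta_v)$, so
$\vol(H_v)=\nu_vL(1,\eta_v)$. Also $\mathcal L=1$, and therefore $M=\sigma$.

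A cyclic vector identifies $o$ with the class of the lattice
$A_v\subseteq K_v$. Let $o'$ be the class of $\OO_{K_v}$. The orbit $T_vo'$ is a
single vertex or an apartment, and $o$ is a neighbor of $o'$ outside it. Hence
\[
 \dist(o,to)=2+\dist(o',to')\qquad(t\in T_v\smallsetminus H_v).
\]
The right side is constant on the cosets of $T_v^0$. The character
$\chi^l_v\circ\norm$ is nontrivial on $T_v^0$, because every unit is a norm.
It follows that
\[
 \sum_{t\in T_v/H_v}\chi^l_v(\norm t)\,\Omega_{2+\dist(o',to')}=0 .
\]
This sum differs from $\sigma$ only in the term $t=1$. So
$\sigma=1-\Omega_2=M_0$.

\smallskip
\emph{Case \textup{(d)}.} Here $H_v=T_v$ has volume $2\nu_v$, and
$\sigma=L(1,\eta_v)=1$. The twist by $\chi^D_v$ has trivial $L$-factor, and
$\gamma(v)=\varepsilon_g(v)$. Hence
$\mathcal L^{-1}=1+\varepsilon_g(v)\kro lv/q=1+e_v/q$. This equals $M_0$ by
\eqref{eqn:LL}, so $M=M_0/2$.
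\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The form $\phi$ is right invariant under $T_\mba$. So its period is $2^d$ times
the integral in Proposition~\ref{prop:period}, and the local integral at a real
place is $2$. At such a place the gamma factors in Theorem~\ref{thm:period}
cancel, except for $L(1,\eta_v)=1/\pi$. Therefore
\[
 \norm(\id a)^2\abs{\lambda(D,\id a;f^l)}^2
 =\frac{4^{\omega(\id N)}h_F^2}{(2\pi)^d}\,\|\phi\|^2\,
 \frac{\zeta_F(2)\,L_{l,D}(1/2,g)}{2\,L(1,\Pi,\Ad)}
 \prod_{v\notin\mba}\frac{\alpha_v}{\vol(H_v)^2}.
\]
Since $\cond l\cond D=lD(\id a\id b)^2$, Proposition~\ref{prop:local} and
\eqref{eqn:LL} show that the product is
\[
 2^{-\omega(D,\id N)}\,d_F^{1/2}\abs{lD}^{\mathbf{1/2}}\norm(\id a\id b)\,
 \frac{L(1,\Pi,\Ad)}{L^*}\prod_{v\mid\id N}(1+e_v/q_v).
\]
The orbit of $y_D$ under $G_\mba$ is the product of the spheres
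$y_v^2=(lD)_v$. Averaging $\abs\phi^2$ first over $G_\mba$ and then over the
classes gives
\[
 \|\phi\|^2=2\abs{lD}^{\mbk}\ip{\varphi_g,\varphi_g}/m(R).
\]
Substituting these two expressions and \eqref{eqn:mass}, we obtain
\[
 L_{l,D}(1/2,g)=2^{\omega(D,\id N)}\,
 \frac{2\,d_F\,\norm(\id N)\,L^*}{(2\pi)^d\,4^{\omega(\id N)}h_F}\,
 \frac{\norm(\id a/\id b)}{\abs{lD}^{\mathbf{k+1/2}}}\,
 \frac{\abs{\lambda(D,\id a;f^l)}^2}{\ip{\varphi_g,\varphi_g}}.
\]
The first fraction is $c_{\mbk,\id N}\ip{g,g}$, by \eqref{eqn:petersson} and
\eqref{eqn:ckn}.
\end{proof}

As in \cite{ST}, the parameter $l$ is chosen by means of the following result.

\begin{thm}[{\cite[Thm.~4]{W91}}]\label{thm:nonvanishing}
Let $\Pi'$ be a cuspidal representation of $\PGL_2(\FA)$ with root number $1$,
and let $\Sigma$ be a finite set of places. There is $\xi\in F^\times$, a square
in $F_v$ for every $v\in\Sigma$, such that $L(1/2,\Pi'\otimes\chi^\xi)\neq0$.
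\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\cond\xi$ is prime to $\id N$, the root number of $g\otimes\chi^\xi$ is
$\prod_{v\in\SN}\varepsilon_g(v)\kro\xi v^{n_v}$. By weak approximation there are
$l$ satisfying \textbf{H$l$} and $D$ with $\kro Dv=\gamma(v)$ on $\SN$. Since
$\prod_ve_v^{n_v}=1$, both twists have root number $\varepsilon_{g,\gamma}=1$.
Apply Theorem~\ref{thm:nonvanishing} to each of them, with $\Sigma$ consisting of
$\SN$ and the even primes. After modifying $l$ and $D$ accordingly we have
$L_{l,D}(1/2,g)\neq0$.

Let $f_\gamma=f^l$ for this $l$. It is a cusp form by
Proposition~\ref{prop:modularity}, and it is nonzero by
Theorem~\ref{thm:formula}. Dividing that theorem by $L(1/2,g\otimes\chi^l)$ gives
the required formula for every $D$ of type $\gamma$, with
\begin{equation}\label{eqn:cgamma}
 c_{g,\gamma}
 =\frac{c_{\mbk,\id N}}
 {L(1/2,g\otimes\chi^l)\,\norm(\cond l)^{1/2}\abs l^{\mbk}}\cdot
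 \frac{\ip{f_\gamma,f_\gamma}}{\ip{\varphi_g,\varphi_g}} .
\end{equation}
This is positive because central values for $\PGL_2$ are nonnegative \cite{Guo}.

The level is $4\lcm(\id N,\cond\chi^2)$. The valuation of the least common
multiple is $n_v$ for $v\notin S$, and $\max(n_v,2+\val_v4)$ for $v\in S$.
If $v\in S$ and $n_v=1$, it exceeds $n_v$ by $1+\val_v4$, and by
Lemma~\ref{lem:S} these $v$ are exactly the primes of $\id N'$. If $v\in S$ and
$n_v\geq2$, it exceeds $n_v$ by at most $\val_v4$. So the level is
$4\id N\id N'\id N''$, where $\id N''$ divides $4\OO$ and involves only primes of
$\id N$.

It remains to see that the construction is effective. The set $\cl(R)$ and the
Hecke operators on quaternionic forms can be computed (see \cite{DV}), and
\eqref{eqn:mass} tells when the list of classes is complete. By strong
multiplicity one, finitely many Hecke eigenvalues of $g$ cut out the line of
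$\varphi_g$, and we may take $\varphi_g$ with algebraic coefficients. Given $l$,
this determines $S$, and $\chi$ can be constructed from the units and the class
group of $F$. The sum \eqref{eqn:coeff} runs over the finitely many vectors of
given length in some definite lattices. Apart from one value of $\chi$, it is an
algebraic number that can be computed exactly. Finally, a suitable $l$ is found
by running through the pairs $(l,D)$ as in Theorem~\ref{thm:formula} until this
sum is nonzero. By that theorem this happens exactly when
$L_{l,D}(1/2,g)\neq0$, so the search ends.
\end{proof}

\begin{rmk}
As a check on the constants, let $g$ be the newform of weight $2$ and level $11$
over $\Q$, and take $l=1$ and $D=-3$. There are two classes, with $t_x=2,3$, on
which $\varphi_g$ takes the values $2,-3$. Thus $\ip{\varphi_g,\varphi_g}=5$ and
$\lambda(-3,\mathbb Z;f^1)=-2$. With $\ip{g,g}\approx0.046900$,
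Theorem~\ref{thm:formula} gives
$L_{1,-3}(1/2,g)=2\pi^2\ip{g,g}\cdot4/(5\sqrt3)\approx0.4276$. This agrees with
the product of the known central values $0.25384$ and $1.68450$.
\end{rmk}

\begin{thebibliography}{MRVT}

\bibitem[BM]{BM} E.~M. Baruch and Z.~Mao,
\emph{Central value of automorphic $L$-functions},
Geom. Funct. Anal. \textbf{17} (2007), 333--384.

\bibitem[CST]{CST} L.~Cai, J.~Shu and Y.~Tian,
\emph{Explicit Gross--Zagier and Waldspurger formulae},
Algebra Number Theory \textbf{8} (2014), 2523--2572.

\bibitem[DV]{DV} L.~Demb\'el\'e and J.~Voight,
\emph{Explicit methods for Hilbert modular forms},
in: Elliptic curves, Hilbert modular forms and Galois deformations,
Birkh\"auser, 2013, 135--198.

\bibitem[G87]{G87} B.~H. Gross,
\emph{Heights and the special values of $L$-series},
in: Number theory (Montreal, 1985), CMS Conf. Proc. \textbf{7}, 1987, 115--187.

\bibitem[G88]{G88} B.~H. Gross,
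\emph{Local orders, root numbers, and modular curves},
Amer. J. Math. \textbf{110} (1988), 1153--1182.

\bibitem[Guo]{Guo} J.~Guo,
\emph{On the positivity of the central critical values of automorphic
$L$-functions for $\mathrm{GL}(2)$},
Duke Math. J. \textbf{83} (1996), 157--190.

\bibitem[HI]{HI} K.~Hiraga and T.~Ikeda,
\emph{On the Kohnen plus space for Hilbert modular forms of half-integral
weight I}, Compos. Math. \textbf{149} (2013), 1963--2010.

\bibitem[Koh]{Koh} W.~Kohnen,
\emph{Fourier coefficients of modular forms of half-integral weight},
Math. Ann. \textbf{271} (1985), 237--268.

\bibitem[KZ]{KZ} W.~Kohnen and D.~Zagier,
\emph{Values of $L$-series of modular forms at the center of the critical
strip}, Invent. Math. \textbf{64} (1981), 175--198.

\bibitem[Mao]{Mao} Z.~Mao,
\emph{On a generalization of Gross's formula},
Math. Z. \textbf{271} (2012), 593--609.

\bibitem[MRVT]{MRVT} Z.~Mao, F.~Rodriguez-Villegas and G.~Tornar\'ia,
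\emph{Computation of central value of quadratic twists of modular
$L$-functions}, arXiv:math/0606762.

\bibitem[Sh78]{Sh78} G.~Shimura,
\emph{The special values of the zeta functions associated with Hilbert modular
forms}, Duke Math. J. \textbf{45} (1978), 637--679.

\bibitem[Sh87]{Sh87} G.~Shimura,
\emph{On Hilbert modular forms of half-integral weight},
Duke Math. J. \textbf{55} (1987), 765--838.

\bibitem[ST1]{ST1} N.~Sirolli and G.~Tornar\'ia,
\emph{An explicit Waldspurger formula for Hilbert modular forms},
arXiv:1603.03753.

\bibitem[ST2]{ST2} N.~Sirolli and G.~Tornar\'ia,
\emph{An explicit Waldspurger formula for Hilbert modular forms II},
arXiv:1812.11635.

\bibitem[ST]{ST} N.~Sirolli and G.~Tornar\'ia,
\emph{Effective construction of Hilbert modular forms of half-integral weight},
arXiv:2107.04483.

\bibitem[SWY]{SWY} M.~Suzuki, S.~Wakatsuki and S.~Yokoyama,
\emph{Distribution of toric periods of modular forms on definite quaternion
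algebras}, arXiv:2203.07606.

\bibitem[Voi]{Voi} J.~Voight,
\emph{Quaternion algebras}, Grad. Texts in Math. \textbf{288}, Springer, 2021.

\bibitem[W81]{W81} J.-L. Waldspurger,
\emph{Sur les coefficients de Fourier des formes modulaires de poids
demi-entier}, J. Math. Pures Appl. \textbf{60} (1981), 375--484.

\bibitem[W85]{W85} J.-L. Waldspurger,
\emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de
sym\'etrie}, Compositio Math. \textbf{54} (1985), 173--242.

\bibitem[W91]{W91} J.-L. Waldspurger,
\emph{Correspondances de Shimura et quaternions},
Forum Math. \textbf{3} (1991), 219--307.

\bibitem[Wei]{Weil} A.~Weil,
\emph{Sur certains groupes d'op\'erateurs unitaires},
Acta Math. \textbf{111} (1964), 143--211.

\bibitem[Xue]{Xue} H.~Xue,
\emph{Central values of Rankin $L$-functions},
Int. Math. Res. Not. (2006), Art. ID 26150.

\bibitem[Zha]{Zh} S.-W. Zhang,
\emph{Gross--Zagier formula for $\mathrm{GL}_2$},
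Asian J. Math. \textbf{5} (2001), 183--290.

\end{thebibliography}

\end{document}
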